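\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Optimal Routing Tables for Additive Stretch\\ on Internet-like Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We determine how much memory is needed to route with a given additive stretch on $n$-node random graphs with power-law exponent $2<\gamma<3$. If addresses are short and no route may exceed a shortest path by more than $k$ hops, then the optimal routing table has $n^{\mu_k+o(1)}$ bits, where
\[
\mu_k=\tfrac12\big[(\gamma-2)^{\lceil k/2\rceil}+(\gamma-2)^{\lfloor k/2\rfloor}\big].
\]
A simple scheme with $O(\log^2n)$-bit addresses attains this size, and no scheme with $n^{o(1)}$-bit addresses does better. Since $\mu_0=1$, shortest path routing on these graphs is essentially incompressible. For the Internet value $\gamma=2.1$, one, two, and four extra hops lower the exponent to $0.55$, $0.1$, and $0.01$. The same construction gives multiplicative stretch 3 and average stretch $1+o(1)$, with an exponent of the average table size that is less than $4/9$ of the one obtained by Chen, Sommer, Teng, and Wang.
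\end{abstract}

\section{Introduction}

Interdomain routing tables grow with the Internet because routers keep a next hop for every destination. Compact routing saves memory by accepting longer routes. Its classical lower bounds come from specially constructed graphs, so they leave open how much memory a {\em scale-free\/} network really requires.

Krioukov, Fall, and Yang \cite{KFY} began the study of this question. Using simulations and an approximate analysis, they found that on power-law graphs with about $10^4$ nodes the Thorup-Zwick (TZ) stretch-3 scheme has average stretch near $1.1$ and tables of about 50 records. They asked whether schemes with {\em additive\/} stretch do better, and what the memory {\em lower bound\/} is for shortest path routing on such graphs. We answer both questions asymptotically, for the standard random model of power-law graphs.

\subsection{Previous work}

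\subsubsection{Routing}

On general graphs, shortest path routing needs $\Omega(n\log n)$ bits at some node \cite{GP}, and any stretch below 3 needs $\Omega(n)$ bits \cite{GG,Zin}. Stretch 3 is possible with $\tilde O(n^{2/3})$ bits by Cowen's scheme \cite{Cowen} and with $\tilde O(n^{1/2})$ bits by the TZ scheme \cite{TZ}. See \cite{CKLR} for the current bounds at larger stretch. Additive stretch does not help on general graphs: Gavoille and Sommer \cite{GS} show that, with polylogarithmic addresses, constant additive stretch needs $\tilde\Omega(n)$-bit tables.

Trees are much easier, and we use the following result \cite{FG,TZ}. The nodes of any $n$-node tree with arbitrary $O(\log n)$-bit port numbers can be given $O(\log^2n)$-bit labels so that the labels of $u$ and $v$ determine the port at $u$ that leads towards $v$.

\subsubsection{Scale-free networks}

Two schemes designed for power-law graphs followed \cite{KFY}. Brady and Cowen \cite{BC} route on one main tree and some extra trees. Their table size and additive stretch depend on graph parameters that they find experimentally to be small. Carmi, Cohen, and Dolev \cite{CCD} attach every node to its nearest hub, and argue that the stretch of a typical pair then tends to 1. These results suggested that polylogarithmic tables suffice on Internet-like graphs \cite{KcFB}.

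The smallest proved table size for stretch 3 that we know of is due to Chen, Sommer, Teng, and Wang (CSTW) \cite{CSTW}. They use high-degree landmarks and, after a stretch-5 handshake, need $n^{(\gamma-2)/(2\gamma-3)+\eps}$ bits per node. Gavoille et al.\ \cite{GGHI} give a name-independent scheme of stretch 5.

Zhang, Yu, and Goel \cite{ZYG} construct distance labels for power-law graphs with additive error 0, 1, or 2, and prove lower bounds for exact labels. Their exact labels have $\tilde O(n^{1/2})$ bits; see also \cite{BCT}. In that setting {\em both\/} endpoints supply a polynomially long label, whereas a packet carries only a short address. We know of no earlier matching bounds for routing on power-law graphs.

Neighborhoods in these graphs grow doubly exponentially until they reach a dense core \cite{CL,NR}. We reprove the forms of this fact that we need, using in Claim~\ref{c:escape} the truncated first moment method of \cite{DMM}.

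\subsection{Our contribution}

We use the Chung-Lu graph $G$ of \cite{CL,CSTW}. Fix $\gamma\in(2,3)$ and put
\[
a=\gamma-2,\qquad \theta=\frac1{1+a}.
\]
Node $i\in\{1,\dots,n\}$ has weight $w_i=(n/i)^\theta$, and $W=\sum_iw_i$. Distinct nodes $i,j$ are linked independently with probability $\min(1,w_iw_j/W)$. We write $d(u,v)$ for hop distance and $B(u,r)$ for the ball of radius $r$ around $u$. ``W.h.p.'' means with probability $1-o(1)$. Constants may depend on $\gamma$ and on other fixed parameters, and logarithms are natural.

A routing scheme gives every node a table and an address. A packet starts with the address of its destination as its header. At each node, a deterministic {\em forwarding rule\/} computes the outgoing port and the next header from the node's index, its table, the incoming port, and the current header. The rule may depend on $n$ but not on $G$.\footnote{The rule may be a universal machine, so nodes can run different programs as long as the programs count towards their tables.} The {\em additive stretch\/} is $k$ if the route between every connected pair $u,v$ has at most $d(u,v)+k$ hops. Let
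\[
\mu_k=\tfrac12\big(a^{\lceil k/2\rceil}+a^{\lfloor k/2\rfloor}\big).
\]

\begin{theorem}\label{t:upper}
Fix an integer $k\geq0$. W.h.p.\ $G$ has routing schemes with $O(\log^2n)$-bit addresses, which never rewrite headers, and which achieve the following.
\begin{enumerate}
\item[(a)] If ports are numbered in the order of the neighbors' indices: additive stretch $k$, with at most $n^{\mu_k+o(1)}$ bits in every table.
\item[(b)] For arbitrary ports: additive stretch $k$, with at most $n^{\mu_k+o(1)}$ bits per table on average.
\item[(c)] For arbitrary ports: additive stretch $k+1$, with at most $n^{\mu_k+o(1)}$ bits in every table.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t:lower}
Fix an integer $k\geq0$ and $0<\eps<\mu_k$. There is $\eta>0$ such that, for any forwarding rule, the following holds w.h.p. In every scheme for $G$ with additive stretch $k$ and addresses of at most $n^\eta$ bits, at least $n^{1-\eps}$ nodes have tables of more than $n^{\mu_k-\eps}$ bits.

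This is true even if the scheme chooses the port numbers, headers are unbounded and rewritable, and every node is told for free which neighbor lies behind each port.
\end{theorem}

So $\mu_k$ is the exact exponent of the average table size, whoever numbers the ports. It is also the exact exponent of the largest table when the designer numbers them. The case $k=0$ answers the lower bound question of \cite{KFY}.

For multiplicative stretch 3, the setting of \cite{KFY,CSTW}, we obtain the following.

\begin{theorem}\label{t:three}
Let $\lambda=\max_{\ell\geq2}2\theta a^\ell(1-\mu_{\ell-1})$. For arbitrary ports, w.h.p.\ $G$ has a scheme with $O(\log^2n)$-bit addresses, no handshake, maximum stretch at most 3, constant additive stretch, and average stretch $1+o(1)$ over connected pairs. Its average table has at most $n^{\lambda+o(1)}$ bits, and
\[
\lambda\leq\frac{8a}{27(1+a)}<\frac49\cdot\frac{\gamma-2}{2\gamma-3}.
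\]
\end{theorem}

Table~\ref{tab} evaluates these formulas. Theorem~\ref{t:three} bounds only the average table, which is the quantity reported in \cite{KFY}, while the CSTW bound is per node.

\begin{table}[h]
\centering
\caption{Exponents of the routing table size.}\label{tab}
\begin{tabular}{|c||c|c|c|c|c||c|c|}
\hline
 & \multicolumn{5}{c||}{Additive stretch (optimal)} & \multicolumn{2}{c|}{Stretch 3}\\
$\gamma$ & $\mu_0$ & $\mu_1$ & $\mu_2$ & $\mu_3$ & $\mu_4$ & CSTW & $\lambda$\\
\hline\hline
2.1 & 1 & 0.55 & 0.1 & 0.055 & 0.01 & 0.083 & 0.008\\ \hline
2.5 & 1 & 0.75 & 0.5 & 0.375 & 0.25 & 0.250 & 0.083\\ \hline
2.9 & 1 & 0.95 & 0.9 & 0.855 & 0.81 & 0.321 & 0.140\\ \hline
\end{tabular}
\end{table}

\section{Stretch}\label{s:stretch}

The scheme consists of a default route through the core and a list of exceptions at each node. The assignment of nodes to hubs follows \cite{CCD}, and the exceptions play the role of the clusters in \cite{Cowen,TZ}.

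The {\em core\/} is $K=\{z: w_zw_1\geq W\}$. For large $n$ it contains node 1, and all its other nodes are adjacent to node 1. Since $W\geq n$, core weights lie in $[n^{a\theta},n^\theta]$. We call the component of node 1 the {\em main\/} component. For $v$ in it, let $s(v)=d(v,K)$, and let the {\em hub\/} $h(v)$ be the heaviest core node at distance $s(v)$ from $v$.

For each $v\notin K$ in this component, choose as parent the next node on a shortest path to $h(v)$. The parent has the same hub. Make node 1 the parent of the other core nodes. This gives a spanning tree of the main component. The address of $v$ consists of $v$, $h(v)$, and the tree routing label of $v$.

The {\em default route\/} to $v$ follows the tree, with one {\em shortcut}: a core node $z\neq h(v)$ with $w_zw_{h(v)}\geq W$ forwards directly to $h(v)$, which is its neighbor with probability 1. The length $R(u,v)$ of the default route satisfies
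\begin{equation}\label{e:R}
R(u,v)\leq s(u)+s(v)+
\begin{cases}
1&\text{if } w_{h(u)}w_{h(v)}\geq W,\\
2&\text{otherwise.}
\end{cases}
\end{equation}
Indeed, if the hubs coincide, the route stays in their subtree. Otherwise it climbs to $h(u)$, crosses to $h(v)$ directly or through node 1, and descends. In the other components we put $R(u,v)=\infty$ for $u\neq v$.

Let $f$ be the permitted route length as a function of distance, with $f(0)=0$ and $f(d+1)\geq f(d)+1$. A node $v$ in the component of $u$ is an {\em exception\/} of $u$ if $R(u,v)>f(d(u,v))$. Node $u$ stores each of its exceptions together with the first port of a shortest path to it. It uses that port if the destination is an exception, and takes the default step otherwise.

\subsection{Analytical results}

The claims below are proved in Appendix~\ref{s:proofs}.

\begin{claim}\label{c:route}
The route from $u$ to $v$ has at most $f(d(u,v))$ hops.
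\end{claim}

It remains to count exceptions. Put
\[
\Lambda=\log^2n,\qquad\Gamma=\Lambda^{1/(1-a)},\qquad J=\left\lceil\frac{\log\log n}{\log(1/a)}\right\rceil .
\]
A node that is far from the core cannot have heavy nodes nearby, since they would lead it to the core sooner.

\begin{claim}\label{c:caps}
W.h.p., for all $u$ in the main component and all $0\leq i\leq s(u)$, every $z\in B(u,i)$ has
\[
w_z\leq\Gamma\,w_{h(u)}^{\,a^{s(u)-i}}.
\]
All nodes outside the main component have weight at most $\Gamma$.
\end{claim}

Some nodes are much farther from the core than typical ones. The next claim lets us remove the long ends of their paths. For $v$ in the main component, say that $z$ is {\em close to\/} $v$ if $z=v$ or $d(z,v)\leq s(v)-J-2$.

\begin{claim}\label{c:close}
W.h.p., every node has at most $n^{o(1)}$ nodes close to it and is close to at most $n^{o(1)}$ nodes. Every component other than the main one has at most $n^{o(1)}$ nodes.
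\end{claim}

What remains of a path is short, and we can count its possible endpoints.

\begin{claim}\label{c:count}
W.h.p., the following holds for all nodes $z$, all $1\leq L\leq2J+5$, and all $c_0,\dots,c_{L-1}\in[1,n]$. The number of endpoints $q_L$ of shortest paths $z=q_0,\dots,q_L$ with $w_{q_i}\leq c_i$ for all $i<L$ is at most
\[
n^{o(1)}\max_{0\leq j<L}\;c_j\prod_{j<i<L}c_i^{1-a}.
\]
\end{claim}

These claims explain the exponent. A shortest path that beats the default route by more than $k$ hops must turn around below the core. Its weights are bounded by a sequence that rises and then falls, and the number of its possible endpoints is about the product of the two bounds at the turn. The worst such pair is $n^{a^{\lceil k/2\rceil}/2}$ and $n^{a^{\lfloor k/2\rfloor}/2}$.

\begin{claim}\label{c:exc}
For $f(d)=d+k$ $(d\geq1)$, w.h.p.\ every node has at most $n^{\mu_k+o(1)}$ exceptions. The same bound holds for $f(d)=d+k+1$ $(d\geq1)$ if the shortcut is disabled.
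\end{claim}

Theorem~\ref{t:upper} follows. Apart from its exceptions and its tree label, a node needs only the ports of its shortcuts. The nodes $y$ with $w_zw_y\geq W$ form an initial segment of $\{1,\dots,n\}$. With ports in index order, the shortcut from $z$ to $y$ therefore uses port $y$ if $y<z$ and port $y-1$ if $y>z$. It suffices to store where the segment ends, which gives (a). With arbitrary ports, $z$ lists its shortcuts in $O(\deg(z)\log n)$ bits. Since $G$ has $O(n)$ links w.h.p., this gives (b). Disabling the shortcut gives (c).

Theorem~\ref{t:three} uses $f(d)=\min(3d,d+k)$ with a large constant $k$, and is proved in Appendix~\ref{s:three}.

\section{Incompressibility}\label{s:lower}

We now prove Theorem~\ref{t:lower}. Like the worst-case bounds of \cite{GP,GG,GS}, the proof is an encoding argument. Here, however, the graph is sparse, and the addresses alone are long enough in total to describe all of it. We therefore isolate a set of links that is too large for the addresses of its endpoints to describe. We then show that a small sample of small tables would predict these links too well.

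We first need to know that light nodes are usually far apart.

\begin{claim}\label{c:escape}
Fix $0<\phi<1/2$, $\xi>0$, and integers $g,g'\geq0$. Let $z\neq z'$ satisfy $w_z\leq n^{\phi a^g-\xi}$ and $w_{z'}\leq n^{\phi a^{g'}-\xi}$. With probability $1-n^{-\Omega(1)}$, uniformly in $z$ and $z'$:
\begin{enumerate}
\item[(i)] for each $j\leq g$, all nodes of $B(z,j)$ have weight at most $n^{\phi a^{g-j}}$;
\item[(ii)] $d(z,z')>g+g'+1$.
\end{enumerate}
\end{claim}

\subsection{Forced paths}

Let $m>k$ be a large integer, and put $\ell=2m+1$. For $0\leq i\leq\ell$, define
\[
g_i=\begin{cases}\lceil k/2\rceil+m-i&\text{if } i\leq m,\\ \lfloor k/2\rfloor+i-m-1&\text{if } i>m,\end{cases}
\qquad x_i=(\tfrac12-2\delta)a^{g_i}+\sigma,
\]
where $\delta=a^{m-k}$ and $\sigma=\delta a^{g_0}/2$. We take $m$ large enough that $\delta<1/4$. Then $0<x_i<1/2$.

Choose disjoint, deterministic {\em layers\/} $A_0,\dots,A_\ell$ by letting $A_i$ consist of the nodes with weight in $[n^{x_i},2n^{x_i}]$ and index congruent to $i$ modulo $\ell+1$. Writing $\asymp$ for equality up to constant factors, we have $|A_i|\asymp n^{1-(1+a)x_i}$.

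For $j=i\pm1$, a node of $A_i$ has an expected number of neighbors in $A_j$ of order
\[
D_{i,j}=n^{x_i-ax_j}\geq n^{(1-a)\sigma},
\]
where the inequality uses $g_i\leq g_j+1$. By the Chernoff bound, w.h.p.\ all these degrees are $\asymp D_{i,j}$, and all nodes of weight at most $n^\delta$ have degree $O(n^\delta)$. We assume this from now on. Set $\eta=(1-a)\sigma/2$.

A path $p_0,\dots,p_\ell$ with $p_i\in A_i$ is {\em layered}. Let $E$ be the set of links between $A_{\ell-1}$ and $A_\ell$, and put
\[
N=\prod_{i=0}^{\ell-1}D_{i,i+1},\qquad M=\prod_{i=1}^{\ell-1}D_{i,i-1},\qquad H=|A_\ell|D_{\ell,\ell-1}.
\]
Each node of $A_0$ starts $\asymp N$ layered paths, each link of $E$ ends $\asymp M$ of them, and $|E|\asymp H$. Counting layered paths, with and without their last link, from both ends gives
\begin{equation}\label{e:double}
|A_0|N\asymp HM,\qquad |A_0|\prod_{i=0}^{\ell-2}D_{i,i+1}\asymp|A_{\ell-1}|M.
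\end{equation}
As $m\to\infty$, the quantities $\delta$, $\ell\sigma$, $x_0$, and $x_\ell$ tend to 0, and
\[
\log_nN=x_0-ax_\ell+(1-a)\sum_{0<i<\ell}x_i\;\longrightarrow\;\mu_k .
\]
We fix $m$ so large that
\begin{equation}\label{e:m}
N\geq n^{\mu_k-\eps/2},\qquad|A_0|\geq n^{1-\eps/4},\qquad(k+1)\delta\leq\eps/4 .
\end{equation}

Call a layered path {\em forced\/} if it is the only path of length at most $\ell+k$ between its ends, and all nodes of $B(p_0,k)$ have weight at most $n^\delta$.

\begin{claim}\label{c:forced}
W.h.p., all but $o(|A_0|N)$ layered paths are forced.
\end{claim}

If a path is forced, then a route from $p_0$ to $p_\ell$ with additive stretch $k$ contains all its links. Since $d(p_1,p_\ell)=\ell-1$, the route must visit $p_1$ within its first $k+1$ hops.

\subsection{Predictions}

A {\em record\/} is a self-delimiting bit string that lists:
\begin{itemize}
\item a set $S\subseteq A_0$;
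\item for each $u\in S$, the nodes of $B(u,k)$, with their tables and their neighbors in port order;
\item the addresses of all nodes of $A_\ell$.
\end{itemize}
A record determines the first $k+1$ hops of the route from any $u\in S$ to any $v\in A_\ell$, since all the decisions for these hops are made in $B(u,k)$. Let $F_v$ be the set of nodes of $A_1$ visited during these hops, over all $u\in S$. Let $Z_v$ be the set of nodes of $A_{\ell-1}$ reachable from $F_v$ by paths that advance one layer per hop. The record {\em predicts\/} a link $zv\in E$, with $v\in A_\ell$, if $z\in Z_v$.

We apply this decoding to arbitrary strings, whether or not they describe $G$ correctly, and put $Z_v=\emptyset$ if it fails. For a fixed string, the sets $Z_v$ depend only on links outside $E$.

\begin{claim}\label{c:predict}
Fix $b>0$. W.h.p., no string of at most $H/\log n$ bits whose sets all satisfy $|Z_v|\leq|A_{\ell-1}|/\log n$ predicts $bH$ or more links of $E$.
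\end{claim}

Call a table {\em large\/} if it has more than $n^{\mu_k-\eps}$ bits. Suppose that $G$ satisfies the degree bounds and Claim~\ref{c:forced}, and has a scheme with additive stretch $k$, addresses of at most $n^\eta$ bits, and fewer than $n^{1-\eps}$ large tables. We construct a record that contradicts Claim~\ref{c:predict}.

Call $u\in A_0$ {\em usable\/} if $B(u,k)$ contains no large table and no node of weight above $n^\delta$. A ball of radius $k$ with no such heavy node has $O(n^{k\delta})$ nodes. Also, any node lies in $O(n^{k\delta})$ such balls, because it is joined to each center by a path of at most $k$ hops through nodes of degree $O(n^\delta)$. So by \eqref{e:m}, large tables spoil only $O(n^{1-\eps+k\delta})=o(|A_0|)$ starting nodes of forced paths. Thus all but $o(|A_0|N)$ layered paths are forced and have a usable start.

By \eqref{e:double}, all but $o(H)$ links of $E$ end $\Omega(M)$ such paths. The forced paths ending in a given link have distinct starts, since each is the only short path between its ends.

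Put each usable node in $S$ independently with probability $1/M$. Call a link of $E$ {\em covered\/} if it ends a forced path starting in $S$. The expected number of covered links is $\Omega(H)$. As $|E|=O(H)$, there is a constant $b>0$, independent of the scheme, such that at least $bH$ links are covered with probability $\Omega(1)$. Together with Markov's inequality for $|S|$, this shows that some $S$ covers at least $bH$ links and has
\[
|S|=O(|A_0|/M)=O(H/N).
\]

Consider the true record for this $S$. It predicts every covered link, because the second node of the forced path lies in $F_v$. Since $|F_v|\leq(k+1)|S|$, equation \eqref{e:double} gives
\[
|Z_v|=O\Big(|S|\prod_{i=1}^{\ell-2}D_{i,i+1}\Big)=O\big(|A_{\ell-1}|/D_{0,1}\big)\leq|A_{\ell-1}|/\log n .
\]
The length of the record is
\[
O\Big(\frac HN\,n^{k\delta}\big(n^{\mu_k-\eps}+n^\delta\log n\big)+|A_\ell|\,n^\eta\Big).
\]
By \eqref{e:m}, $\eps<\mu_k$, and $D_{\ell,\ell-1}\geq n^{2\eta}$, this is $Hn^{-\Omega(1)}$. This contradicts Claim~\ref{c:predict} and proves Theorem~\ref{t:lower}.

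\section{Conclusions}

Hubs do not make exact routing cheap. With short addresses, shortest path routing on a typical power-law graph needs $n^{1-o(1)}$ bits per node on average, although distance labels of $\tilde O(n^{1/2})$ bits exist for such graphs \cite{ZYG}. In particular, no low-stretch scheme with short addresses can be repaired into an exact one by adding $n^{1-\Omega(1)}$ bits per node, a possibility raised in \cite{KFY}.

Hubs do make {\em nearly\/} exact routing cheap. Every two extra hops multiply the exponent of the table size by $\gamma-2$. The exponent never reaches zero, so polylogarithmic tables and addresses cannot guarantee any constant additive stretch.

These statements are asymptotic and concern a static model. They do not predict table sizes for a network of $10^4$ nodes, and the constant $\eta$ in Theorem~\ref{t:lower} is small.

\section{Future work}

\begin{itemize}
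\item What is the optimal exponent for multiplicative stretch 3? We have no lower bound to match Theorem~\ref{t:three}.
\item Is the extra hop in Theorem~\ref{t:upper}(c) necessary when an adversary numbers the ports and every table must be small?
\item How does the exponent decrease when addresses may have $n^\eta$ bits for a given $\eta>0$?
\item How do the bounds change in models with strong clustering? The lower bound relies on the absence of short detours.
\end{itemize}

\appendix
\section{Proofs}\label{s:proofs}

Comparing sums with integrals gives $n\leq W\leq Cn$ and, for $t\geq1$,
\begin{equation}\label{e:sums}
\sum_{w_i\leq t}w_i^2\leq CWt^{1-a},\qquad
\sum_{w_i>t}w_i\leq CWt^{-a},\qquad
\sum_{w_i\geq t}w_i\geq\frac{Wt^{-a}}{C},
\end{equation}
where the last bound requires $t\leq w_1$. We also use the Chernoff bound in the following form. If $Z$ is a sum of independent variables with values in $[0,c]$, then
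\begin{equation}\label{e:chernoff}
\Pr[Z\geq t]\leq2^{-t/c}\qquad\text{for } t\geq6\,\mathbb EZ .
\end{equation}

\subsection{Claim \ref{c:route}}

Fix $v$ and let $\Phi(u)=\min\{R(u,v),f(d(u,v))\}$. If $v$ is an exception of $u$, the minimum is the second term, and the next hop lowers that term by at least 1. Otherwise the minimum is the first term. The next hop lowers it by 1, because the default step depends only on the current node and the destination. So $\Phi$ drops by at least 1 per hop. Since $\Phi(u)\geq1$ for $u\neq v$, the packet arrives within $\Phi(u)$ hops.

\subsection{Claim \ref{c:caps}}

Let $\omega(z)$ be the largest weight in $B(z,1)$. We show that w.h.p.
\begin{equation}\label{e:climb}
w_z\leq\Lambda\,\omega(z)^a\qquad\text{for all } z\notin K .
\end{equation}
Put $t=(w_z/\Lambda)^{1/a}$. As $w_z<W/w_1\leq Cw_1^a$, we have $t\leq w_1$. If $t\leq w_z$, there is nothing to prove. Otherwise, by \eqref{e:sums}, the probability that $z$ has no neighbor of weight at least $t$ is at most $\exp(-w_zt^{-a}/C)=e^{-\Lambda/C}$. A union bound gives \eqref{e:climb}.

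Now use downward induction on $i$. For $i=s(u)$, the heaviest node of the ball is $h(u)$. For $i<s(u)$, a node $z\in B(u,i)$ is outside $K$, and $B(z,1)\subseteq B(u,i+1)$. So \eqref{e:climb} and $\Lambda\Gamma^a=\Gamma$ give the bound.

The heaviest node $z$ of any other component has $\omega(z)=w_z$, so \eqref{e:climb} gives $w_z\leq\Gamma$.

\subsection{Claim \ref{c:close}}

Call a node {\em light\/} if its weight is at most $T=3\Gamma$, and put $Q=\lceil T\Lambda\rceil$. We first show that w.h.p., for all $u$ and $r\geq0$,
\begin{equation}\label{e:light}
\text{if all nodes of $B(u,r+1)$ are light, then } |B(u,r)|<Q .
\end{equation}
Reveal the subgraph induced by the light nodes. Consider the first $Q$ nodes of a breadth-first search from $u$ in this subgraph, if there are that many. By \eqref{e:sums}, each of them independently has a non-light neighbor with probability $\Omega(T^{-a})$. Except with probability $e^{-\Omega(\Lambda)}$, one of them does. A violation of \eqref{e:light} would place all these $Q$ nodes in $B(u,r)$, where no node has such a neighbor. A union bound over $u$ proves \eqref{e:light}.

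By Claim~\ref{c:caps} and \eqref{e:light}, components other than the main one have fewer than $Q$ nodes. Since $n^{a^J}\leq e$, Claim~\ref{c:caps} also shows that $B(v,s(v)-J)$ contains only light nodes. Hence
\begin{equation}\label{e:ball}
|B(v,s(v)-J-1)|<Q
\end{equation}
for all $v$ in the main component. So at most $Q$ nodes are close to $v$.

For the reverse count, fix $z$ and let
\[
C_r=\{v: d(z,v)\leq\min(r,\,s(v)-J-2)\}.
\]
Take $v\in C_r$ with $d(z,v)=r'$. Let $p$ be the node at distance $\lfloor r'/2\rfloor$ from $z$ on a shortest path to $v$. The function $s$ changes by at most 1 along a link, so
\[
s(p)-J-2\geq r'-\lceil r'/2\rceil=\lfloor r'/2\rfloor .
\]
Thus $p\in C_{\lfloor r/2\rfloor}$ and $v\in B(p,s(p)-J-1)$. By \eqref{e:ball}, $|C_r|\leq Q\,|C_{\lfloor r/2\rfloor}|$. Also $r'<Q$, since the whole path lies in $B(v,s(v)-J-1)$. As $|C_0|\leq1$, the node $z$ is close to at most $1+Q^{1+\log_2Q}=n^{o(1)}$ nodes.

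\subsection{Claim \ref{c:count}}

Round the bounds $c_i$ up to powers of two, which costs a factor $2^L=n^{o(1)}$. There are only $n^{o(1)}$ rounded sequences, because $L=O(\log\log n)$. Fix one of them and a node $z$ with $w_z\leq c_0$.

Put $S_0=\{z\}$. Let $S_i$ consist of the nodes outside $S_0,\dots,S_{i-1}$ that have a neighbor in $S_{i-1}$ and, if $i<L$, weight at most $c_i$. A shortest path as in the claim has $q_i\in S_i$. This follows by induction, since the earlier sets lie in $B(z,i-1)$.

Let $V_i$ be the total weight of $S_i$. Given the earlier sets, the eligible nodes $y$ join $S_i$ independently, with probabilities at most $w_yV_{i-1}/W$. By \eqref{e:sums} and \eqref{e:chernoff}, except with probability $L2^{-\Lambda}$,
\[
V_i\leq\Lambda\big(V_{i-1}c_i^{1-a}+c_i\big)\quad(0<i<L),\qquad|S_L|\leq\Lambda V_{L-1}.
\]
Unrolling this recursion gives the stated bound with the factor $L\Lambda^L=n^{o(1)}$. A union bound over $z$ and the sequences completes the proof.

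\subsection{Claim \ref{c:exc}}

By Claim~\ref{c:close} we may fix $u$ in the main component. Let $v$ be an exception of $u$, and let $u=p_0,\dots,p_\ell=v$ be a shortest path. Write $s=s(u)$, $t=s(v)$, $w_{h(u)}=n^x$, and $w_{h(v)}=n^y$. Then $x,y\in[a\theta,\theta]$, and in particular $x\geq ay$. Since $\ell\leq R(u,v)-k-1$, inequality \eqref{e:R} leaves two cases:
\begin{enumerate}
\item[(I)] $x+y\leq1+o(1)$ and $\ell\leq s+t+1-k$;
\item[(II)] $\ell\leq s+t-k$.
\end{enumerate}
With the shortcut disabled and additive stretch $k+1$, we have $R\leq s+t+2$ and $\ell\leq R-k-2$, so every exception falls under (II).

\paragraph{Weights on the path.}
In case (I), let $\alpha$ and $\beta$ be $\lceil k/2\rceil$ and $\lfloor k/2\rfloor$, in this order if $x\geq y$ and in the opposite order otherwise. In case (II), let $\alpha=\lceil(k+1)/2\rceil$ and $\beta=\lfloor(k+1)/2\rfloor$. In both cases $\ell\leq s+t+1-\alpha-\beta$. Put $m=s-\alpha$ and define, for all integers $i$,
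\[
b_i=\begin{cases}xa^{\alpha+m-i}&\text{if } i\leq m,\\ ya^{\beta+i-m-1}&\text{if } i>m.\end{cases}
\]
Then $w_{p_i}\leq\Gamma n^{b_i}$ for $0\leq i\leq\ell$. For $i\leq m$ this is Claim~\ref{c:caps} at $u$. For $i>m$ it is Claim~\ref{c:caps} at $v$, because $d(v,p_i)=\ell-i\leq t-(\beta+i-m-1)$.

Summing the geometric series, we obtain for every $j$
\begin{equation}\label{e:psi}
b_j+(1-a)\sum_{i>j}b_i\;\leq\;\psi:=\max(xa^\alpha,ya^{\beta+1})+ya^\beta .
\end{equation}
Indeed, the left side equals $xa^\alpha+ya^\beta$ for $j\leq m$, and $(1+a)b_j$ for $j>m$.

In case (I), either $x\geq y$ and $\alpha\leq\beta+1$, or $\alpha\leq\beta$. In view of $x\geq ay$, the maximum in \eqref{e:psi} is $xa^\alpha$ either way. Moreover $(x-y)(a^\alpha-a^\beta)\leq0$, so
\[
\psi=xa^\alpha+ya^\beta\leq\tfrac12(x+y)(a^\alpha+a^\beta)\leq\mu_k+o(1).
\]
In case (II), $\psi\leq\theta(a^\alpha+a^\beta)$. This equals $\mu_k$ for even $k$, and $4a\mu_k/(1+a)^2\leq\mu_k$ for odd $k$.

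\paragraph{Counting.}
Let $i_0=\max(0,s-J-2)$ and $j_0=\max(0,t-J-2)$. If $i_0+j_0\geq\ell$, some node of the path is close to both $u$ and $v$. By Claim~\ref{c:close} there are at most $n^{o(1)}$ such $v$.

Otherwise the subpath from $p_{i_0}$ to $p_{\ell-j_0}$ has length $L$ with $1\leq L\leq2J+5$. Its first node is close to $u$, so there are $n^{o(1)}$ choices for it. There are also $n^{o(1)}$ choices for $L$ and for the sequence of bounds $\Gamma n^{b_i}$ on the subpath, rounded up to powers of two. For each choice that arises from an exception, Claim~\ref{c:count} and \eqref{e:psi} leave at most $(2\Gamma)^Ln^{\psi+o(1)}\leq n^{\mu_k+o(1)}$ choices for $p_{\ell-j_0}$. That node is close to $v$, which leaves $n^{o(1)}$ choices for $v$.

\subsection{Claim \ref{c:escape}}

Put $c_j=n^{\phi a^{g-j}}$. Then $c_j^a=c_{j-1}$, and hence $\prod_{i=1}^jc_i^{1-a}=c_j/c_0$.

If (i) fails, take the smallest $j$ for which it does; we have $j\geq1$. There is then a path $z=q_0,\dots,q_j$ with $w_{q_i}\leq c_i$ for $i<j$ and $w_{q_j}>c_j$. By \eqref{e:sums}, the expected number of such paths is at most
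\[
w_z\Big(\prod_{0<i<j}Cc_i^{1-a}\Big)Cc_j^{-a}=C^jw_z/c_0\leq C^jn^{-\xi}.
\]
This proves (i), and the same argument applies to $z'$ with the corresponding bounds $c'_j$.

Suppose that (i) holds for both nodes and (ii) fails. A shortest path between them has length $r+r'+1$ for some $0\leq r\leq g$ and $0\leq r'\leq g'$. Its first $r+1$ nodes obey the bounds $c_0,\dots,c_r$. Its last $r'+1$ nodes, counted from $z'$, obey $c'_0,\dots,c'_{r'}$. The expected number of paths obeying these bounds is at most
\[
\frac{w_zw_{z'}}W\prod_{i=1}^rCc_i^{1-a}\prod_{i=1}^{r'}C(c'_i)^{1-a}=O\big(c_rc'_{r'}/n\big)=O(n^{2\phi-1}).
\]
Summing over the finitely many pairs $r,r'$ proves (ii).

\subsection{Claim \ref{c:forced}}

Condition on the presence of a particular layered path $P$, and let $G'$ be $G$ without the links of $P$. The other links keep their distribution, and both conclusions of Claim~\ref{c:escape} are preserved when links are deleted. So that claim applies to $G'$.

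With $\phi=1/2-\delta$ we have $x_i\leq\phi a^{g_i}-\sigma$. We may therefore apply the claim to all pairs $p_i,p_j$, with parameters $g_i,g_j$ and $\xi=\sigma/2$. All its conclusions hold simultaneously with probability $1-n^{-\Omega(1)}$. We show that they make $P$ forced.

For every index $i$, both $g_i\geq\lceil k/2\rceil+m-i$ and $g_i\geq\lfloor k/2\rfloor+i-m-1$ hold. So for $i<j$,
\[
d_{G'}(p_i,p_j)>g_i+g_j+1\geq j-i+k .
\]
Any other path from $p_0$ to $p_\ell$ splits into links of $P$ and at least one subpath in $G'$ between distinct nodes of $P$. Replacing each such subpath by the corresponding part of $P$ saves more than $k$ hops and leaves a walk of length at least $\ell$. The other path thus has more than $\ell+k$ hops.

Now take $y\in B(p_0,k)$, and let $p_i$ be the last node of $P$ on a shortest path from $p_0$ to $y$. Since $P$ is a shortest path, $i\leq k$ and $d_{G'}(p_i,y)\leq k-i$. Part (i) of Claim~\ref{c:escape} gives
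\[
w_y\leq n^{\phi a^{g_i-(k-i)}}\leq n^{a^{m-k}}=n^\delta .
\]
So $P$ is forced.

The expected number of layered paths is $\asymp|A_0|N$. The expected number that are not forced is therefore $|A_0|Nn^{-\Omega(1)}$, and Markov's inequality finishes the proof.

\subsection{Claim \ref{c:predict}}

Condition on all links other than those between $A_{\ell-1}$ and $A_\ell$, and fix a string. Its sets $Z_v$ are now fixed. If they have the stated size, the number of predicted links is a sum of independent indicators with mean $O(H/\log n)$. By \eqref{e:chernoff}, it reaches $bH$ with probability at most $2^{-bH}$. There are at most $2^{1+H/\log n}$ strings, and $H\to\infty$, so a union bound applies.

\subsection{Theorem \ref{t:three}}\label{s:three}

Choose a constant $k$ with $\mu_k\leq\lambda$, and use $f(d)=\min(3d,d+k)$. Claim~\ref{c:route} gives both worst-case stretch bounds.

\paragraph{Table size.}
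Claim~\ref{c:exc} accounts for the exceptions with $R(u,v)>d(u,v)+k$. Any other exception at distance $\ell$ has $3\ell<R(u,v)\leq\ell+k$. Hence $\ell<k/2$, and \eqref{e:R} gives $s(u)+s(v)\geq3\ell-1$.

On a shortest path $p_0,\dots,p_\ell$ from $u$ to $v$, put $e_i=\max(s(u)-i,\;s(v)-\ell+i)$. These integers are at least $(s(u)+s(v)-\ell)/2\geq\ell-1/2$, and so at least $\ell$. They take no value more than twice. Claim~\ref{c:caps} gives $w_{p_i}\leq\Gamma n^{\theta a^{e_i}}$. The $\ell-1$ interior nodes can therefore be ordered so that the $j$-th has weight at most
\[
c_j=\Gamma n^{\theta a^{\ell+\lfloor(j-1)/2\rfloor}}.
\]
By \eqref{e:sums}, the expected number of paths of length $\ell$ in $G$ with this property is at most
\[
(\ell-1)!\;W\prod_{j=1}^{\ell-1}Cc_j^{1-a}=n^{1+2\theta a^\ell(1-\mu_{\ell-1})+o(1)}\leq n^{1+\lambda+o(1)}.
\]
Sum over $\ell<k/2$ and apply Markov's inequality. W.h.p.\ there are at most $n^{1+\lambda+o(1)}$ exceptions in total. The shortcut ports add $O(\log n)$ bits per node on average.

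To bound $\lambda$, put $\rho=a^{(\ell-1)/2}\leq\mu_{\ell-1}$. Then
\[
2\theta a^\ell(1-\mu_{\ell-1})\leq2\theta a\,\rho^2(1-\rho)\leq\frac{8a}{27(1+a)}<\frac49\cdot\frac a{1+2a}.
\]

\paragraph{Average stretch.}
For a small constant $\kappa>0$, any two of the first $\kappa n$ nodes are linked with probability at least $\kappa^{-2\theta}/W\geq2/(\kappa n)$, because $2\theta>1$. These nodes thus contain a supercritical Erd\H{o}s-R\'enyi graph, and w.h.p.\ $G$ has $\Omega(n^2)$ connected pairs.

Fix an integer $g$. All but $o(n)$ nodes have weight at most $n^{a^g/8}$. By Claim~\ref{c:escape} with $\phi=1/4$ and $\xi=a^g/8$, and by Markov's inequality, w.h.p.\ only $o(n^2)$ pairs are within distance $2g+1$. The average stretch is therefore at most $1+k/(2g+2)+o(1)$. Since $g$ is arbitrary, it is $1+o(1)$.

\begin{thebibliography}{99}

\bibitem{BCT} M.~Borassi, P.~Crescenzi, and L.~Trevisan. An axiomatic and an average-case analysis of algorithms and heuristics for metric properties of graphs. {\em SODA}, 2017. arXiv:1604.01445.

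\bibitem{BC} A.~Brady and L.~Cowen. Compact routing on power law graphs with additive stretch. {\em ALENEX}, 2006.

\bibitem{CCD} S.~Carmi, R.~Cohen, and D.~Dolev. Search in complex networks: a new method of naming. arXiv:cs/0601082, 2006.

\bibitem{CKLR} S.~Chechik, A.~Kadria, G.~Lifshitz, and L.~Roditty. Optimal (randomized) compact routing schemes. arXiv:2611.04744, 2026.

\bibitem{CSTW} W.~Chen, C.~Sommer, S.-H.~Teng, and Y.~Wang. A compact routing scheme and approximate distance oracle for power-law graphs. {\em ACM Trans.\ Algorithms}, 9(1):4, 2012.

\bibitem{CL} F.~Chung and L.~Lu. The average distances in random graphs with given expected degrees. {\em Proc.\ Natl.\ Acad.\ Sci.\ USA}, 99, 2002.

\bibitem{Cowen} L.~Cowen. Compact routing with minimum stretch. {\em J.~Algorithms}, 38, 2001.

\bibitem{DMM} S.~Dereich, C.~M\"onch, and P.~M\"orters. Typical distances in ultrasmall random networks. {\em Adv.\ Appl.\ Probab.}, 44, 2012.

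\bibitem{FG} P.~Fraigniaud and C.~Gavoille. Routing in trees. {\em ICALP}, 2001.

\bibitem{GG} C.~Gavoille and M.~Gengler. Space-efficiency for routing schemes of stretch factor three. {\em J.~Parallel Distrib.\ Comput.}, 61, 2001.

\bibitem{GGHI} C.~Gavoille, C.~Glacet, N.~Hanusse, and D.~Ilcinkas. Brief announcement: Routing the Internet with very few entries. HAL hal-01195778, 2015.

\bibitem{GP} C.~Gavoille and S.~P\'erenn\`es. Memory requirement for routing in distributed networks. {\em PODC}, 1996.

\bibitem{GS} C.~Gavoille and C.~Sommer. Sparse spanners vs.\ compact routing. {\em SPAA}, 2011.

\bibitem{KcFB} D.~Krioukov, kc~claffy, K.~Fall, and A.~Brady. On compact routing for the Internet. arXiv:0708.2309, 2007.

\bibitem{KFY} D.~Krioukov, K.~Fall, and X.~Yang. Compact routing on Internet-like graphs. arXiv:cond-mat/0308288, 2003; {\em INFOCOM}, 2004.

\bibitem{NR} I.~Norros and H.~Reittu. On a conditionally Poissonian graph process. {\em Adv.\ Appl.\ Probab.}, 38, 2006.

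\bibitem{TZ} M.~Thorup and U.~Zwick. Compact routing schemes. {\em SPAA}, 2001.

\bibitem{ZYG} H.~Zhang, H.~Yu, and A.~Goel. Pruning based distance sketches with provable guarantees on random graphs. {\em WWW}, 2019. arXiv:1712.08709.

\bibitem{Zin} A.~Zinovyev. Space-stretch tradeoff in routing revisited. {\em DISC}, 2022.

\end{thebibliography}

\end{document}
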